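# Capped k-Median and k-Means with Almost No Over-Representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clustering of colored points is $\alpha$-capped if no color makes up more than an $\alpha$ fraction of any cluster. The known polynomial-time constant-factor algorithms for capped $k$-median and $k$-means exceed the cap by an additive number of points, so a small cluster can be far from capped. We replace this error by an arbitrarily small relative one. For every $\varepsilon>0$, we find a $(1+\varepsilon)\alpha$-capped clustering with at most $k$ centers whose cost is within a factor $\mathrm{poly}(1/\varepsilon)$ of the best $\alpha$-capped clustering. The algorithm is deterministic and runs in polynomial time in every metric. Its ratio does not depend on $\alpha$, on $k$, or on the number of colors.

## 1 Introduction

Ahmadian, Epasto, Kumar and Mahdian [1] introduced capped clustering for applications in which no advertiser, news source or group may dominate a cluster. They gave a 3-approximation for $k$-center that exceeds the cap by at most two points. When $1/\alpha$ is an integer, it keeps every color below a $2\alpha$ fraction. They asked for better bounds and for algorithms for $k$-median and $k$-means.

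Bera et al. [5] and Bercea et al. [6] handle both objectives, again with an additive violation. As noted in [6], such a violation is large in relative terms when a cluster or an allowed proportion is small. This happens in the experiments of [1]. With 2500 texts, $k=25$ and $\alpha=0.02$, a cluster of average size may contain two texts by one author, so one extra text exceeds the cap by half. An additive guarantee even allows a cluster consisting of one point. We ask for a constant-factor approximation in which *every* cluster, whatever its size, nearly satisfies the cap.

**Our contributions.** We give such an algorithm for $k$-median and $k$-means (Theorem 3.2). It raises the cap only to $(1+\varepsilon)\alpha$, has no additive violation, and loses a factor $\mathrm{poly}(1/\varepsilon)$ in cost. Both $\alpha$ and the number of colors are part of the input. To our knowledge, no such guarantee was known for either objective. The case $\alpha=1/\ell$ is $\ell$-diversity, for which we obtain $(1-\varepsilon)\ell$-diverse clusters at constant-factor cost.

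The proof has three steps.

1. Ignoring colors, we build a laminar family of candidate clusters. Merging small clusters into a larger one can raise the total number of points of each color that they may hold. We represent each such gain by a *slot*, priced at the cost of the merge.
2. Choosing slots is a facility location problem in which a slot takes one point of each color. We round its linear program (LP) with constant loss, even for squared distances.
3. We show that the chosen clusters can be filled with enough points to meet the cap.

We do not reach $\varepsilon=0$. That case contains uniform capacitated $k$-median even with two colors [3], and no constant-factor algorithm for that problem has been published (see [10]).

**Related work.** Fair clustering was introduced by Chierichetti et al. [9]. The results of [5, 6] allow separate upper and lower bounds for each color, and Cheng et al. [8] recently improved the constant for Euclidean $k$-means. All three have an additive violation. In very large clusters that violation is smaller than ours; the difficulty addressed here lies in the other clusters.

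Without any violation, constant factors are known in time exponential in $k$ [4]. Dai, Makarychev and Vakilian [11] give an $O(\log k)$-approximation for $k$-median in time exponential in the number of colors. The related pairwise constraint is studied in [3, 18]. Li, Yi and Zhang [15] give a 2-approximation for the maximum radius of $\ell$-diverse clusters.

Our guarantee is analogous to the $(1+\varepsilon)$-violation results for capacitated $k$-median [10, 12, 16]. The separate treatment of isolated groups of centers comes from that work, especially [16]. We also use filtering [7], the shifting of sorted blocks [17], the split into large and small opening variables [2], and the combination of a size condition with one matching per color [15]. The slot problem is a partition-matroid case of the model of Friggstad and Wu [13]. We prove the LP-relative bound that we need, including for squared distances, and claim no priority for the slot problem with unsquared distances.

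**Outline of the paper.** Section 2 defines the problem and collects three tools. Section 3 gives the algorithm and its analysis, assuming a rounding theorem that Section 4 proves. Section 5 lists open questions.

## 2 Model and Preliminaries

An instance consists of clients $D$, a finite facility set $F\supseteq D$, a metric $d$, an integer $k$, a cap $\alpha\in(0,1]$, and a color for each client. Let $D_c$ be the clients of color $c$. A solution is a map $\sigma:D\to F$ that uses at most $k$ facilities. It is *$\alpha$-capped* if
$$|\sigma^{-1}(f)\cap D_c|\le\alpha\,|\sigma^{-1}(f)|\qquad\text{for all }f\text{ and }c.$$
Its cost is $\sum_j d(j,\sigma(j))^p$, with $p=1$ for $k$-median and $p=2$ for $k$-means. We write $\mathrm{OPT}$ for the least cost of an $\alpha$-capped solution. Euclidean instances with unrestricted centers are covered too, since centering each cluster at its best member loses a factor of at most 2.

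A union of capped clusters is capped. So the instance is feasible exactly when $D$ itself is capped, which we assume. A nonempty capped cluster has at least $1/\alpha$ clients.

Throughout, $0<\varepsilon\le1$. The notation $O(\cdot)$ hides absolute constants, and $X\lesssim Y$ means $X\le\mathrm{poly}(1/\varepsilon)\,Y$. We use the integrality of network flows with integer bounds. We also use two inequalities for nonnegative $a_i$, which for $p=2$ follow from Cauchy–Schwarz:
$$\Big(\sum_{i=1}^t a_i\Big)^p\le t\sum_{i=1}^t a_i^p,\qquad \Big(\sum_{i=1}^t a_i\Big)^p\le 2\sum_{i=1}^t i^2a_i^p. \tag{1}$$
The cost of a path is the sum of $d^p$ over its edges.

**Lemma 2.1 (Thinning).** *Keep each interior vertex of a path independently with probability $\theta$, and shortcut the others. The expected cost grows by a factor of at most $2/\theta$.*

*Proof.* The shortcut containing a given edge replaces at most $2/\theta$ edges in expectation. Apply the first inequality in (1). ∎

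Next, let $X$ be a finite set with nonnegative weights of total at least $W>0$. Let $\Delta\ge0$ be symmetric, with $\Delta(x,x)=0$ and
$$\Delta(x,z)\le2\big(\Delta(x,y)+\Delta(y,z)\big). \tag{2}$$
Let $R(x)$ be the least $r$ such that the ball $B(x,r)=\{y:\Delta(x,y)\le r\}$ has weight at least $W$. To *filter* $X$, scan it in nondecreasing order of $R$, and make $x$ a *leader* if $\Delta(x,z)>4R(x)$ for all earlier leaders $z$. Then put each element in the *cell* of a nearest leader, breaking ties arbitrarily.

**Lemma 2.2 (Filtering).** *If $x$ is in the cell of $z$, then $\Delta(x,z)\le4R(x)$ and $R(z)\le10R(x)$. The cell of $z$ contains $B(z,R(z))$.*

*Proof.* The first claim follows from the scan. By (2), $B(x,R(x))\subseteq B(z,10R(x))$, which gives the second. Distinct leaders satisfy $\Delta(z,z')>4R(z)$. If some $x\in B(z,R(z))$ had $\Delta(x,z')\le\Delta(x,z)$, then (2) would give $\Delta(z,z')\le4R(z)$, a contradiction. ∎

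**Lemma 2.3.** *In polynomial time we can find a set $V\subseteq F$ of at most $k$ locations, and a home in $V$ for each client, such that:*

- *each location is the home of at least $1/(2\alpha)$ clients;*
- *moving all clients to their homes costs $O(\mathrm{OPT})$;*
- *the moved instance, with facility set $V$, has optimum $O(\mathrm{OPT})$.*

*Proof.* The second property implies the third. Send each optimal cluster, with facility $o$, to the location nearest to $o$. A client $j$ with home $v$ then travels at most $2d(v,o)\le2(d(v,j)+d(j,o))$ from $v$.

Take the initial homes from a constant-factor approximation for the unconstrained problem [14]. They satisfy the last two properties. Filter them with $\Delta=d^p$ and $W=1/(2\alpha)$, weighting each by its number of clients. Move every client to its leader. By Lemma 2.2 the first property now holds.

To bound the cost of this move, consider an optimal cluster of the initial moved instance, with facility $o$ and average cost $a$. At least $1/(2\alpha)$ of its clients cost at most $2a$. So a member with home $v$ has $R(v)\le2(d(v,o)^p+2a)$. Summed over all clients, this is $O(\mathrm{OPT})$, and each client's move costs at most $4R(v)$. ∎

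From now on clients sit at their homes, $\mathrm{OPT}$ refers to the moved instance, and $\sigma^*$ is an optimal solution of it. By (1) this loses only a constant factor. Any assignment to $V$ uses at most $k$ facilities. The *mass* $m(S)$ of $S\subseteq V$ is the number of clients with home in $S$.

## 3 A general algorithm

Put
$$\beta=(1+\varepsilon)\alpha,\qquad\gamma=(1+\varepsilon)\beta.$$
We will find a $\gamma$-capped solution. Since $\gamma\le(1+3\varepsilon)\alpha$, rescaling $\varepsilon$ gives the main result. We may assume $\gamma<1$, as otherwise every solution is $\gamma$-capped.

### 3.1 Candidate clusters

Let
$$b=\lceil4/\varepsilon\rceil,\qquad M=\frac{2(b+1)}{\varepsilon\alpha},\qquad H=2\alpha M=O(\varepsilon^{-2}).$$

**Small sets and atoms.** Let $G_r$ join two locations if their distance is at most $r$. A *small set* is a connected component of some $G_r$, $r\ge0$, with mass less than $M$. Small sets form a laminar family, and each has fewer than $H$ locations.

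For a small set $S\ne V$, let $\mathrm{gap}(S)=d(S,V\setminus S)$. Let $S^+$ be the component of $G_{\mathrm{gap}(S)}$ containing $S$. It is the smallest component that strictly contains $S$. The diameter of $S$ is at most $H\,\mathrm{gap}(S)$, and so is the diameter of $S^+$ if $S^+$ is small.

A *heavy singleton* is a location of mass at least $M$. The *atoms* are the maximal small sets and the heavy singletons; they partition $V$. Give every small set and heavy singleton $S$ an arbitrary *anchor* $a(S)\in S$.

**Top sets.** If $V$ is small, it is the only atom and there are no top sets. Otherwise, filter the anchors of the atoms with $\Delta=d$, $W=M$ and weights $m(A)$. We write $R(A)$ for $R(a(A))$. A heavy singleton has $R=0$ and is therefore a leader.

List the atoms in the cell of a leader $z$ by the distance of their anchors from $z$. The *core* is the shortest initial segment of mass at least $M$. By Lemma 2.2 it exists, and its anchors lie within $R(z)$ of $z$. Cut the rest of the list into consecutive *batches* of $b$ atoms, leaving fewer than $b$ at the end. The *top sets* are the batches and those cores that are not heavy singletons, viewed as subsets of $V$. Their anchor is $z$. All atoms in a top set are small.

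Let $\mathcal F$ consist of the small sets, the heavy singletons and the top sets. It is laminar and contains every singleton. Each non-singleton member has mass at most $bM$. For $S\in\mathcal F$, let $\rho(S)=\max_{v\in S}d(v,a(S))$.

**Lemma 3.1.**

*(a) Let $A$ be a small atom in the cell of $z$. Every location $v$ in $A$, in the core, or in an atom listed before $A$ satisfies $d(v,z)\lesssim\mathrm{gap}(A)$.*

*(b) If $S\in\mathcal F$, $v\in S$ and $u\in V\setminus S$, then $d(v,a(S))\lesssim d(u,v)$.*

*Proof.* We first show that every small atom $A\neq V$ satisfies
$$\mathrm{gap}(A)\le R(A)\le(H+1)^2\,\mathrm{gap}(A).$$
The left inequality holds because $m(A)<M$. For the right one, $A^+$ has mass at least $M$ and is a union of atoms. Each small atom in $A^+$ has gap at most $\mathrm{gap}(A)$, hence diameter at most $H\,\mathrm{gap}(A)$. Starting from $A$, add atoms adjacent in $G_{\mathrm{gap}(A)}$ until the mass reaches $M$. At most $H+1$ atoms are used, which gives the bound.

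For (a), let $A'$ be the atom containing $v$. By Lemma 2.2,
$$d(a(A'),z)\le\max\{4R(A),R(z)\}\le10R(A).$$
If $A'$ is small, then $\mathrm{gap}(A')\le R(A')\le d(a(A'),z)+R(z)\le20R(A)$. So its diameter is at most $20H\,R(A)$, and (a) follows.

Part (b) is trivial for singletons. For small sets it follows from the diameter bound. If $S$ is a top set and $v$ lies in the atom $A\subseteq S$, then $d(u,v)\ge\mathrm{gap}(A)$, and (a) applies. ∎

### 3.2 An LP formulation

Let $\kappa(S)=\lfloor\beta m(S)\rfloor$. This is the number of clients of one color that a $\beta$-capped cluster of size $m(S)$ may hold. Each $S\in\mathcal F$ *owns*
$$\kappa(S)-\sum_{S'\text{ child of }S}\kappa(S')\ \ge0$$
slots. Thus $S$ and its descendants own $\kappa(S)$ slots in all, which we call the slots *inside* $S$. A slot $i$ owned by $S$ is located at $a(S)$ and has price $\tau_i=\rho(S)^p/\alpha$. There are at most $|D|$ slots. The *slot LP* is
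$$\begin{aligned}
\text{minimize}\quad&\sum_i\tau_iy_i+\sum_{j,i}d(j,i)^px_{ji}\\
\text{subject to}\quad&\sum_i x_{ji}=1&&\text{for all }j,\\
&\sum_{j\in D_c}x_{ji}\le y_i\le1&&\text{for all }i,c,\\
&x\ge0.
\end{aligned}$$
It has no constraints on cluster sizes. Section 3.6 restores them.

### 3.3 Outline

**Theorem 3.2.** *For $p\in\{1,2\}$ and $0<\varepsilon\le1$, a deterministic polynomial-time algorithm finds a $(1+\varepsilon)\alpha$-capped solution with at most $k$ facilities and cost at most $\mathrm{poly}(1/\varepsilon)\cdot\mathrm{OPT}$.*

The algorithm uses the following rounding theorem, proved in Section 4. It holds for arbitrary slots and nonnegative prices in a metric space.

**Theorem 3.3.** *Given a feasible solution of the slot LP, a deterministic polynomial-time algorithm finds an integral solution whose value is larger by at most a constant factor.*

> **Algorithm 1.**
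> 1. Move the clients to their homes (Lemma 2.3).
> 2. Build $\mathcal F$ and its slots.
> 3. Solve the slot LP and round it (Theorem 3.3).
> 4. Take the singletons and the owners of open slots, and let $\mathcal P$ consist of the maximal sets among them. Each *part* $P\in\mathcal P$ is a cluster centered at $a(P)$, with *quota* $q(P)=\kappa(P)$.
> 5. Find a cheapest assignment in which every part $P$ receives at most $q(P)$ clients of each color, and at least $\mathrm{need}(P)=\lceil q(P)/\gamma\rceil$ clients in total.

Step 5 is a minimum-cost flow through the layers client $\to(P,c)\to P$. Each resulting cluster is $\gamma$-capped, and this remains true when clusters with the same center are united. It remains to show that Step 5 has a solution of cost $\lesssim\mathrm{OPT}$.

### 3.4 A cheap fractional solution

**Lemma 3.4.** *The slot LP has a solution of value $\lesssim\mathrm{OPT}$.*

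*Proof.* Let $n^*(v)=|\sigma^{*-1}(v)|$. Put $q^*(v)=\lfloor\alpha n^*(v)\rfloor$ divisible *units* at each location $v$. The optimal cluster at $v$ has at most $q^*(v)$ clients of each color. If it is nonempty, then $q^*(v)\ge1$, and so $n^*(v)\le2q^*(v)/\alpha$.

We will place the units in slots, with at most one unit in total per slot. Placing a unit from $v$ in a slot owned by $S$ has *charge* $d(v,a(S))^p+\rho(S)^p$.

It suffices to achieve total charge $\lesssim\alpha\,\mathrm{OPT}$. Indeed, let $y_i$ be the amount placed in slot $i$. Distribute each client of the cluster at $v$ in the same proportions as the units of $v$. This solution is feasible. By (1), its value is at most $2\,\mathrm{OPT}$ plus $O(1/\alpha)$ times the charge.

For $S\subseteq V$, let $\mathrm{in}(S)$ and $\mathrm{out}(S)$ count the clients that $\sigma^*$ sends into and out of $S$. Call an atom $A$ *quiet* if $\mathrm{in}(A)\le\frac\varepsilon2m(A)$.

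*Units in quiet atoms.* A quiet atom has $q^*(A)\le\beta m(A)$, so $q^*(A)\le\kappa(A)$. Process the members of $\mathcal F$ contained in $A$ bottom-up. At $S$, place as many of the remaining units of $S$ as possible in free slots inside $S$. After this step, $(q^*(S)-\kappa(S))_+$ units of $S$ remain. In particular none remain after $A$.

Suppose some units remain after a small set $S$. Then $q^*(S)>\beta m(S)$. Since also $q^*(S)\le\alpha(m(S)+\mathrm{in}(S))$, we obtain
$$q^*(S)\le\frac{2\alpha}{\varepsilon}\,\mathrm{in}(S).$$
A unit placed at a singleton has charge zero. A unit that remains after $S$ and is placed at $S^+$ has charge $\lesssim\mathrm{gap}(S)^p$. Each client counted by $\mathrm{in}(S)$ travels at least $\mathrm{gap}(S)$, and each location lies in fewer than $H$ small sets. Hence $\sum_S\mathrm{in}(S)\,\mathrm{gap}(S)^p\le H\cdot\mathrm{OPT}$, and these units have total charge $\lesssim\alpha\,\mathrm{OPT}$.

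*The other units.* If $V$ is small, it is quiet and we are done. Otherwise, for each $v$ in an atom that is not quiet, split the units of $v$ equally among its clients. Each client carries its share, which is at most $\alpha$, back to its home. This costs at most $\alpha\,\mathrm{OPT}$.

Let $w(A)$ be the amount carried to an atom $A$. If $A$ is quiet, then $w(A)\le\alpha\,\mathrm{out}(A)$. If not, then $w(A)\le\alpha m(A)\le\frac{2\alpha}\varepsilon\mathrm{in}(A)$. Consequently
$$\sum_{A\text{ small}}w(A)\,\mathrm{gap}(A)^p\lesssim\alpha\,\mathrm{OPT}. \tag{3}$$
Moreover, the units now in $A$, placed or not, total at most $\alpha(1+\frac\varepsilon2)m(A)$. For a quiet atom this follows from $q^*(A)\le\alpha(m(A)-\mathrm{out}(A)+\mathrm{in}(A))$. For any other atom, only the $w(A)$ carried units are present.

In each cell, process the core first and then the remaining atoms in their listed order. Let $U$ be the union of the atoms reached so far, including the current ones, and suppose it contains $t$ complete batches. The members of $\mathcal F$ contained in $U$ own at least $\beta m(U)-(1+t+b)$ slots. Since $m(U)\ge M+tb/(2\alpha)$, we have
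$$\tfrac\varepsilon2\alpha\,m(U)\ge(b+1)+t.$$
So there are at least $\alpha(1+\frac\varepsilon2)m(U)$ such slots, and so far only units in $U$ occupy them. The carried units of the current atoms therefore fit.

Measured from its new position, a carried unit in a heavy singleton has charge zero. A carried unit in a small atom $A$ has charge $\lesssim\mathrm{gap}(A)^p$, by Lemma 3.1(a). Now (1) and (3) complete the proof. ∎

### 3.5 Finding clusters to open

By Lemma 3.4 and Theorem 3.3, Step 3 opens slots and assigns clients to them at total cost $\lesssim\mathrm{OPT}$. We derive two assignments to the parts.

- $\sigma_0$ sends a client to the part containing its home.
- $\sigma_1$ sends a client to the part containing the owner of its slot.

**Lemma 3.5.** *Both assignments cost $\lesssim\mathrm{OPT}$. Under $\sigma_1$, each part $P$ has at most $q(P)$ clients of each color.*

*Proof.* A non-singleton part $P$ has mass at most $bM\lesssim1/\alpha$ and owns an open slot of price $\rho(P)^p/\alpha$. Hence $\sum_Pm(P)\rho(P)^p\lesssim\mathrm{OPT}$. This bounds the cost of $\sigma_0$, and the cost under $\sigma_1$ of the clients on which the two assignments agree.

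Consider any other client. Let $u$ be its home, and let its slot be owned by $S\subseteq P$, where $u\notin P$. If $S=P$, its cost is unchanged. Otherwise $S$ is not a top set, so $a(S)\in P$. Lemma 3.1(b) then gives $d(u,a(P))\lesssim d(u,a(S))$.

The bound on colors holds because there are $q(P)$ slots inside $P$. ∎

### 3.6 Assigning clients to facilities

The *load* of a part is the number of clients assigned to it. The assignment $\sigma_0$ has sufficient loads, while $\sigma_1$ respects the quotas. We obtain both properties in two steps.

**Lemma 3.6.** *There is an assignment $\sigma_2$ of cost $\lesssim\mathrm{OPT}$ that respects the quotas and gives every part $P$ load at least $\lfloor q(P)/\beta\rfloor$.*

*Proof.* Define a fractional assignment $\xi$ as follows. For each optimal cluster $C$ and each ordered pair $j,j'\in C$, possibly with $j=j'$, assign a $1/|C|$ fraction of $j$ to $\sigma_0(j')$. By (1), its cost is at most $3(2\,\mathrm{OPT}+\mathrm{cost}(\sigma_0))$. Part $P$ has load exactly $m(P)$. Since every $C$ is capped, the amount $\xi_c(P)$ of color $c$ in $P$ is at most $\alpha m(P)$.

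For each color, decompose $\sigma_1-\xi$ into alternating paths and cycles. Each path starts at a part with more of this color under $\xi$ than under $\sigma_1$, and ends at a part with less. Whenever $\xi_c(P)>q(P)$, push just enough along the paths starting at $P$ to reduce the amount to $q(P)$.

The result is bounded entrywise by $\xi+\sigma_1$, so it costs $\lesssim\mathrm{OPT}$. It respects the quotas, and the load of $P$ is at least
$$\sum_c\min\{\xi_c(P),q(P)\}\ \ge\ \min\Big\{1,\frac{q(P)}{\alpha m(P)}\Big\}\,m(P)\ \ge\ \frac{q(P)}\beta .$$
Integrality of flows now gives $\sigma_2$. ∎

**Lemma 3.7.** *Step 5 has a solution of cost $\lesssim\mathrm{OPT}$.*

*Proof.* Let $n(P)$ be the load under $\sigma_2$, and let $e(P)=n(P)-\mathrm{need}(P)$. Then $e(P)\ge-1$. Call $P$ *deficient* if $e(P)=-1$, and *large* if $q(P)/\beta\ge8/\varepsilon$.

Every part has $m(P)\ge\mathrm{need}(P)$. For a large part,
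$$\min\{n(P),m(P)\}-\mathrm{need}(P)\ \ge\ \frac\varepsilon2\cdot\frac{q(P)}\beta-2\ \ge\ \frac\varepsilon4\cdot\frac{q(P)}\beta. \tag{4}$$
In particular, large parts are not deficient.

*A plan that ignores colors.* For each client $j$ with $\sigma_2(j)\neq\sigma_0(j)$, draw an arc from $\sigma_2(j)$ to $\sigma_0(j)$. An arc costs the $p$-th power of the distance between the two anchors. The arcs have total cost $\lesssim\mathrm{OPT}$.

At $P$, in-degree minus out-degree equals $m(P)-n(P)$. So we can choose arc-disjoint simple paths, one ending at each deficient part, with at most $(n(P)-m(P))_+$ of them starting at any part $P$. Every part on these paths has positive quota. Such a part is interior to at most $m(P)\le2q(P)/\beta$ paths.

Thin each path with $\theta=\varepsilon/16$. If a large interior part is kept, discard everything before the last such part. In expectation, a part that is not large remains interior to at most one path. A large part becomes the start of at most $\frac\varepsilon8q(P)/\beta$ additional paths. By (4) and Lemma 2.1, the expected arc multiplicities form a flow of cost $\lesssim\mathrm{OPT}$ on the parts with positive quota, satisfying
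$$\text{outflow}(P)-\text{inflow}(P)\le e(P),\qquad
\text{inflow}(P)\le\begin{cases}2&\text{if $P$ is deficient,}\\1&\text{otherwise.}\end{cases}\tag{5}$$
These are network constraints with integer bounds. Hence an integral acyclic flow of no greater cost satisfies them. Regard it as a multigraph. At each part with two incoming arcs, order the two uniformly at random, independently across parts.

*Choosing the clients.* The following procedure is called only when $P$ is exactly one client below its need.

> **Pull$(P)$.** Take the next unused arc $Q\to P$.
> 1. If $Q$ is below its need, call Pull$(Q)$.
> 2. Move a client from $Q$ to $P$ without exceeding the quota of $P$.
> 3. If $Q$ is now below its need, call Pull$(Q)$.

Start from $\sigma_2$, and call Pull on a part below its need as long as there is one.

Because the flow is acyclic, the recursive calls made by Pull$(P)$ never change $P$. An unused arc always exists, since by (5) a part that has used all its incoming arcs meets its need.

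A suitable client exists in line 2 as well. At that moment $Q$ has at least $q(Q)/\gamma$ clients, with at most $q(Q)$ of each color. So it has at least $1/\gamma$ different colors. Meanwhile $P$ has fewer than $q(P)/\gamma$ clients, so fewer than $1/\gamma$ colors have reached its quota.

Each arc is used at most once. The procedure therefore stops with all needs met and all quotas respected.

*The cost.* A client may be moved several times, which matters for $p=2$. By (5), a non-deficient part uses its incoming arc only after all its outgoing arcs. A deficient part has at most one outgoing arc. If it has one, then it has two incoming arcs, and it uses the second only after the outgoing arc.

Thus a client can move on after an arc only if that arc was ordered first among two, and in that case its next arc is determined. Let $T(g)$ be the number of arcs in the longest continuation that starts with arc $g$ and obeys this rule. Then $\Pr[T(g)>t]\le2^{-t}$, so $\mathbb E[T(g)^2]\le6$.

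Apply the second inequality in (1) to each client's trajectory, numbering its arcs from the end. The sum of the $p$-th powers of the displacements is at most $2\sum_gT(g)^2\,\mathrm{cost}(g)$. Its expectation is $\lesssim\mathrm{OPT}$. Hence some outcome is a solution of Step 5 of cost $\lesssim\mathrm{OPT}$. ∎

Lemma 3.7 proves Theorem 3.2, given Theorem 3.3. The optimal solution and the random choices above are used only in the analysis.

## 4 Rounding the slot LP

We now prove Theorem 3.3. Let $(x,y)$ be the given solution, and let $C_c$ be its assignment cost for color $c$. Put $\delta=1/20$. Discard the slots with $y_i=0$. Call a slot *strong* if $y_i\ge\delta$, and *weak* otherwise. The *weight* of slot $i$ is $y_i$.

### 4.1 Algorithm

We open all strong slots and some weak ones. We then compute, for each color separately, a cheapest matching of its clients into the open slots.

The restriction of $x$ to $D_c$ is the mean of a random matching of $D_c$ into the slots. This matching uses slot $i$ with probability at most $y_i$. If the weak slots have total weight less than $\delta$, it avoids all of them with probability at least $1-\delta$. In that case the strong slots alone admit a matching of cost at most $C_c/(1-\delta)$, and we are done. So assume that the weak slots have weight at least $\delta$.

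**Cells.** For slots $i,i'$, let $\Lambda(i,i')$ be the least cost of a path from $i$ to $i'$ whose interior vertices are strong slots. The function $\Lambda$ satisfies (2): concatenate two paths, and shortcut their common endpoint if it is weak.

Filter the weak slots with $\Delta=\Lambda$ and $W=\delta$. In this section, $R$ denotes the radii of this filtering. Form the cells using a shortest-path forest rooted at the leaders, in which only leaders and strong slots may have children. The *depth* of a vertex is the cost of its path to the root.

The *class* of a weak slot $i$ in the cell of $z$ is the least integer $s$ with
$$2^s\ge\max\{\mathrm{depth}(i),R(z)\}.$$
If this maximum is zero, the class is $-\infty$. By Lemma 2.2, $2^s\le20R(i)$, and the lowest class of each cell has weight at least $\delta$.

**Blocks.** In each cell, list each class in depth-first order. Cut the list greedily into *blocks* of weight in $[\delta,2\delta)$, leaving a remainder of weight less than $\delta$. Open the cheapest slot of each block. This slot *serves* its block.

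Next, list the remainders of the cell in increasing order of class, and cut this list into blocks in the same way. The last block may have weight less than $\delta$. Open the cheapest slot of each block of weight at least $\delta$, and let it serve the *next* block. The first block is served by a slot already opened in the lowest class.

Every weak slot is now served by an open slot of the same or a lower class. Every open weak slot serves weight less than $4\delta$. The blocks are disjoint, so the total price of all open slots, strong or weak, is at most $\delta^{-1}\sum_i\tau_iy_i$.

### 4.2 Analysis

The first lemma shows that mass on a weak slot $i$ can be moved to open slots at cost $O(R(i))$ per unit. The second shows that each color can afford this.

**Lemma 4.1.** *Put mass 1 on each strong slot and mass $u_i\le2y_i$ on each weak slot $i$. This mass can be transported to the open slots, with at most 1 arriving at each, at cost $O(\sum_iu_iR(i))$. Here moving one unit between two slots costs $d^p$.*

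*Proof.* The *route* of a weak slot is the tree path to its server. We send $u_i$ along the route of $i$, so each server receives at most $8\delta<1$. Routes of class $-\infty$ have length zero, and we send their mass directly.

Fix a tree edge and a class $s$. The vertices below the edge form an interval in depth-first order. So at most two blocks of class $s$ have members on both sides of the edge. Counting also the remainder of the class, the routes of class $s$ that use the edge carry mass at most $2(2\cdot2\delta+\delta)=10\delta$.

For a vertex $v$ of positive depth, let $\lambda(v)=\lceil\log_2\mathrm{depth}(v)\rceil$. On a route of class $s$, every such vertex has $\lambda(v)\le s$. Shortcut the topmost vertex if it is interior, and shortcut all interior vertices of depth zero. Keep each other interior vertex $v$ independently with probability $(s-\lambda(v)+1)^{-2}$.

A kept vertex is a strong slot, and the route uses the edge to its parent. Hence the expected mass relayed by $v$ is at most
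$$10\delta\sum_{t\ge1}t^{-2}<1.$$
So $v$ can keep the arriving mass and forward the same amount of its own. The expected flows along the shortcut routes therefore form a valid transport plan.

To bound the cost, fix a route of class $s$. Split each of its two sides into segments, where segment $t\ge0$ consists of the edges whose lower endpoint has $\lambda=s-t$. The remaining edges have length zero. Segment $t$ costs at most $2^{s-t}$, and its interior vertices are kept with probability $(t+1)^{-2}$.

By (1), a single shortcut costs at most 4 times the sum, over segments, of $(t+1)^2$ times the $p$-th power of the length it replaces in that segment. Applying Lemma 2.1 within each segment, the expected cost of the route is
$$O\Big(\sum_{t\ge0}(t+1)^4\,2^{s-t}\Big)=O(2^s)=O(R(i)).\qquad∎$$

For a client $j$, define the *augmented cost* of slot $i$ to be $d(j,i)^p$ if $i$ is strong, and $d(j,i)^p+R(i)/32$ if $i$ is weak.

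**Lemma 4.2.** *For every color $c$, there is a fractional assignment of $D_c$ of augmented cost at most $2C_c$, with load at most 1 on each strong slot and at most $2y_i$ on each weak slot $i$.*

*Proof.* We first bound the weight of the weak slots that are close to a given slot relative to their own radii. For any slot $v$, let
$$Z(v)=\{i\text{ weak}:4\Lambda(v,i)<R(i)\}.$$
If this set is nonempty, choose $i_0\in Z(v)$ with the largest radius. By (2), every $i\in Z(v)$ has $\Lambda(i_0,i)<R(i_0)$. By the definition of $R(i_0)$, therefore,
$$y(Z(v))<\delta. \tag{6}$$

The restriction of $x$ to $D_c$ satisfies the load bounds of the lemma. Let $\tilde x$ minimize the augmented cost subject to those bounds, and let $g$ be its augmented cost. Sample independent matchings $\mu$ and $\mu'$ of $D_c$, with means $\tilde x$ and $x$ respectively.

Give the two matchings separate copies of every weak slot. Their union consists of alternating cycles and paths. Each client lies on one edge of each matching. So every path has one end at a slot of $\mu$ and the other at a slot of $\mu'$, and all its interior slots are strong.

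Let $\mathrm{cost}(Q)$ be the unaugmented cost of a path $Q$. Call $Q$ *short* if its $\mu'$-end is a weak slot $i$ with $8\,\mathrm{cost}(Q)<R(i)$. Let $\nu$ use the edges of $\mu$ on short paths, and the edges of $\mu'$ everywhere else. Then $\nu$ assigns each client once and uses each strong slot at most once.

Condition on $\mu$, and fix one of its edges, incident to a slot $v$. Suppose this edge lies on a short path $Q$ with $\mu'$-end $i$. Shortcutting the clients on $Q$ gives
$$\Lambda(v,i)\le2\,\mathrm{cost}(Q)<R(i)/4.$$
So $\mu'$ uses a slot of $Z(v)$. By (6) and independence, this has probability less than $\delta$. Thus each edge of $\mu$ survives in $\nu$ with conditional probability less than $\delta$.

It follows that the expected load of $\nu$ on a weak slot $i$ is at most $y_i+2\delta y_i\le2y_i$. So the mean of $\nu$ satisfies the load bounds, and its augmented cost is at least $g$.

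On the other hand, the surviving edges of $\mu$ contribute at most $\delta g$ in expectation. The edges of $\mu'$ contribute at most $C_c$, plus their radius terms. Each radius term in $\nu$ from $\mu'$ belongs to the end $i$ of a distinct path $Q$ that is not short, so $R(i)/32\le\mathrm{cost}(Q)/4$. The paths have expected total cost at most $g+C_c$. Hence
$$g\le\frac g{20}+C_c+\frac{g+C_c}4,$$
which gives $g\le2C_c$. ∎

*Proof of Theorem 3.3.* For each color, take the assignment of Lemma 4.2, and let $u_i$ be its loads on the weak slots. Then $\sum_iu_iR(i)\le64C_c$. Move the mass at every slot proportionally along the transport plan of Lemma 4.1. By (1), this gives a fractional matching of $D_c$ into the open slots of cost $O(C_c)$. By integrality, the matching computed by the algorithm costs no more. Summing over colors and adding the price bound of Section 4.1 proves the theorem. ∎

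## 5 Conclusions

For capped $k$-median and $k$-means, a constant-factor approximation is compatible with an arbitrarily small relative violation of the cap in every cluster, for any number of colors. We have not optimized the polynomial in $1/\varepsilon$, and its degree is large.

Two questions remain. The first is whether a constant factor is possible with no violation at all. The second is whether a purely multiplicative guarantee extends to the model of [5, 6], in which each color has its own upper and lower bound. Our slots rely on all colors sharing one quota.
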